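\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ivc}{\mathrm{ivc}}

\begin{document}

\title{Metric dimension and distance VC-dimension on\\ induced-minor-closed classes: a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of bounding the order $n$ of a graph in terms of its metric dimension $k$ and its diameter $D$. Polynomial bounds are known for interval graphs, permutation graphs and graphs excluding a minor. We determine exactly which classes closed under induced minors admit such a bound. If the class omits one split graph and one co-bipartite graph, then $n\leq (kD+1)^{O(1)}$. Otherwise, it contains graphs of diameter~2 with $n=2^k+k$, the largest possible value. The dichotomy follows from a theorem on balls: if all induced minors of a connected graph have VC-dimension at most $c$, then its balls have VC-dimension $2^{O(c)}$, and $n\leq(kD+1)^{2^{O(c)}}$. The exponential dependence of the exponent on $c$ is necessary. Finally, we show that the dichotomy between polynomial and exponential order, known for identifying codes in all hereditary classes, fails for the metric dimension in that generality, even for bounded diameter.
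\end{abstract}

\section{Introduction}

In an identification problem, a few vertices of a graph are selected so that every vertex can be recognized from its relation to them. For \emph{identifying codes} this relation is adjacency, and for the \emph{metric dimension} it is distance. In general, $k$ vertices can identify exponentially many others, but in many structured classes they can only identify polynomially many. For identifying codes, the hereditary classes with this behaviour have been characterized~\cite{BLLPT}. For the metric dimension, polynomial bounds have been obtained one family of classes at a time.

In this paper, we give a characterization for all classes closed under vertex deletion and edge contraction. It turns out that in these classes, distances have polynomial complexity as soon as adjacency does.

\bigskip

\noindent\textbf{Important concepts and definitions.} Graphs are finite, simple and unweighted. We write $d(u,v)$ for the distance between $u$ and $v$, and $[m]$ for $\{1,\ldots,m\}$. A \emph{ball} is a set of the form $\{u : d(u,v)\leq r\}$. A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. Two disjoint sets \emph{touch} if some edge joins them.

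An \emph{induced minor} of $G$ is a graph obtained from $G$ by deleting vertices and contracting edges. Equivalently, its vertices are pairwise disjoint connected sets of $G$, two of which are adjacent exactly when they touch. A class is \emph{hereditary} if it is closed under vertex deletion. A graph is \emph{split} if its vertex set is the union of a clique and a stable set, and \emph{co-bipartite} if it is the union of two cliques.

\begin{definition}[Harary and Melter~\cite{HM}, Slater~\cite{Sl}]
A set $S$ of vertices of a connected graph is a \emph{resolving set} if the vectors $(d(v,a))_{a\in S}$ are distinct for distinct vertices $v$. The \emph{metric dimension} is the minimum size of such a set.
\end{definition}

Similarly, $S$ is an \emph{identifying code} if the sets $N[v]\cap S$ are nonempty and distinct, where $N[v]$ is the closed neighbourhood of $v$.

A family $\mathcal F$ of sets \emph{shatters} a set $X$ if every subset of $X$ has the form $F\cap X$ with $F\in\mathcal F$. Its \emph{VC-dimension} is the maximum size of a shattered set. By the Sauer--Shelah lemma~\cite{Sa,Sh}, a family of VC-dimension at most $c$ on $N$ elements has at most $(N+1)^c$ members.

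\begin{definition}
The \emph{VC-dimension} of a graph is that of the family of its closed neighbourhoods. Its \emph{distance VC-dimension} is that of the family of all its balls. We denote by $\ivc(G)$ the maximum VC-dimension of an induced minor of $G$.
\end{definition}

\noindent\textbf{Previous work.} A graph of diameter $D$ and metric dimension $k$ has order $n\leq D^k+k$~\cite{CEJO}. Foucaud, Mertzios, Naserasr, Parreau and Valicov~\cite{FMNPV} proved that $n=O(Dk^2)$ for interval and permutation graphs, and $n=O(Dk)$ for several of their subclasses. They asked which other classes satisfy similar bounds.

Beaudou, Dankelmann, Foucaud, Henning, Mary and Parreau~\cite{BDFHMP} posed the problem for an arbitrary class, and showed that bounded distance VC-dimension implies a polynomial bound. The distance VC-dimension is bounded for graphs excluding a minor, by work of Chepoi, Estellon and Vax\`es~\cite{CEV} and Bousquet and Thomass\'e~\cite{BT}. It is also bounded for graphs of bounded rank-width~\cite{BT} and for pseudo-disk graphs~\cite{CGL}. For graphs excluding a minor, Joret and Rambaud~\cite{JR} obtained bounds that are linear in $k$, and these were improved in~\cite{BBFQR}.

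For identifying codes, Bousquet, Lagoutte, Li, Parreau and Thomass\'e proved a general result.

\begin{theorem}[\cite{BLLPT}]\label{thm:BLLPT}
Let $\mathcal C$ be a hereditary class. If $\mathcal C$ has VC-dimension at most $c$, then its graphs with an identifying code of size $k$ have at most $(k+1)^c$ vertices. If $\mathcal C$ has unbounded VC-dimension, then it contains all bipartite graphs, all split graphs or all co-bipartite graphs, and for every $k$ it contains a graph with at least $2^k-1$ vertices and an identifying code of size at most $2k$.
\end{theorem}

This criterion does not apply to the metric dimension. Line graphs have bounded VC-dimension, but there are line graphs of diameter~4 and order exponential in $k$~\cite{BDFHMP}.

\bigskip

\noindent\textbf{Our results and structure of the paper.} We prove that a class closed under induced minors satisfies $n\leq(kD+1)^{O(1)}$ if and only if it omits a split graph and a co-bipartite graph (Theorem~\ref{thm:dichotomy}). The same condition characterizes bounded distance VC-dimension. This gives a common reason for the polynomial bounds for minor-free, interval and permutation graphs, although for these particular classes the known exponents are much smaller than ours.

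The main step is to bound the distance VC-dimension of $G$ by $2^{O(\ivc(G))}$. The argument of~\cite{CEV,BT} turns a set shattered by balls into a clique minor. This is no contradiction in a dense class. We need to build an induced minor with prescribed non-edges, while having no prior information on the edges between different shortest paths.

The bound is proved in Section~\ref{sec:main}, together with a construction showing that its exponential form is necessary. The dichotomy is deduced in Section~\ref{sec:closed}. In Section~\ref{sec:hered} we construct a hereditary class of bounded diameter whose maximum order is superpolynomial, but at most $k^{O(\log k)}$. Section~\ref{sec:conclu} contains open problems.

\section{Graphs whose induced minors have bounded VC-dimension}\label{sec:main}

We allow additive shifts in the distances, in order to treat the family of balls and its dual at the same time. Related shifted set systems are used for minor-free graphs in~\cite{KZ,LW}.

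\begin{definition}
A set $A$ of vertices of a connected graph is \emph{distance-shattered} if there are integers $r_a$ ($a\in A$) and vertices $x_S$ ($\emptyset\neq S\subseteq A$) such that the functions $f_a(u)=d(u,a)-r_a$ satisfy
\[
f_a(x_S)<f_b(x_S)\qquad\text{for all } a\in S \text{ and } b\in A\setminus S.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $c\geq 1$ be an integer and let $G$ be a connected graph with $\ivc(G)\leq c$. Then every distance-shattered set of $G$ has fewer than $2^{53(c+1)}$ vertices.
\end{theorem}

We have not tried to optimize the constant. The proof first reduces to the case where $x_S$ is equally close to all elements of $S$. The graph is then arranged in layers, and the edges between consecutive layers can be controlled. Finally, we cut the graph at the lowest layer at which a large clique minor appears.

Until the end of the proof, $G$ and $c$ are as in Theorem~\ref{thm:main}, and we set
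\[
\ell=c+1,\qquad L=2^{\ell},\qquad M=L^4,\qquad s=L^5,\qquad p=s-1,\qquad q=L^8 .
\]
Note that $L\geq 4$ and $\ell\leq L/2$.

\subsection{Three tools}

An \emph{obstruction} is a collection of pairwise disjoint connected sets $Z_i$ ($i\in[\ell]$) and $W_J$ ($J\subseteq[\ell]$) such that $W_J$ touches $Z_i$ if and only if $i\in J$. Nothing is required of the edges between two sets $Z_i$, or between two sets $W_J$.

\begin{lemma}\label{lem:obs}
The graph $G$ contains no obstruction.
\end{lemma}
\begin{proof}
Contract each set of an obstruction and delete all other vertices. In the resulting induced minor, closed neighbourhoods shatter a set of size $\ell>c$.
\end{proof}

The next lemma is a standard consequence of two theorems. By Mader~\cite{Ma}, every graph of average degree at least $4\kappa$ has a $\kappa$-connected subgraph. By Thomas and Wollan~\cite{TW}, every $10q$-connected graph is \emph{$q$-linked}: any $q$ or fewer disjoint pairs of vertices can be joined by disjoint paths.

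\begin{lemma}\label{lem:link}
Every nonempty graph $F$ with at least $22q|V(F)|$ edges has a subgraph $F'$ of minimum degree at least $11q$ with the following property. If $H$ has at most $q$ vertices and at most $q$ edges, then every injection from $V(H)$ to $V(F')$ extends to a subdivision of $H$ in $F'$.
\end{lemma}
\begin{proof}
Let $F'$ be an $11q$-connected subgraph of $F$, and let $X$ be the image of the injection. For each end of each edge of $H$, choose a neighbour outside $X$ of the corresponding vertex of $X$, so that all chosen vertices are distinct. The graph $F'-X$ is $10q$-connected, so the chosen pairs can be linked in it.
\end{proof}

The last tool is an instance of the sampling method of Clarkson and Shor~\cite{CS}.

\begin{lemma}\label{lem:sample}
Let $F$ be a graph in which each edge $e$ is given a set $S_e$ with $e\subseteq S_e\subseteq V(F)$ and $|S_e|\leq s$. Assume that for every $B\subseteq V(F)$, at most $88q|B|$ edges $e$ satisfy $S_e\cap B=e$. Then $F$ has a stable set of size at least $|V(F)|/L^{18}$.
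\end{lemma}
\begin{proof}
Put each vertex in $B$ independently with probability $1/s$. An edge $e$ satisfies $S_e\cap B=e$ with probability at least $s^{-2}(1-1/s)^{s-2}\geq 1/(3s^2)$. Taking expectations gives $|E(F)|/(3s^2)\leq 88q|V(F)|/s$. Thus $F$ has average degree at most $528qs$. Since $528qs+1\leq L^{18}$, the result follows from Tur\'an's theorem.
\end{proof}

\subsection{Reduction to equal distances}

Suppose from now on that $A_0$ is a distance-shattered set with $|A_0|\geq L^{53}$, with functions $f_a$ and vertices $x_S$ as in the definition. Each $f_a$ changes by at most one along an edge. Along a shortest path towards $b\in A_0$, the function $f_b$ decreases by one at each step, so every difference $f_a-f_b$ is non-decreasing. Applying this to a shortest path from $x_{\{b\}}$ to $b$, we get
\begin{equation}\label{eq:own}
f_b(b)<f_a(b)\qquad\text{for all distinct } a,b\in A_0 .
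\end{equation}

For $B\subseteq A_0$, an ordered pair $(a,b)$ of elements of $B$ is an \emph{arc} of $B$ if there is a vertex $x$ such that $f_a(x)<f_b(x)$, and $f_b(x)<f_z(x)$ for all $z\in B\setminus\{a,b\}$.

\begin{lemma}\label{lem:arcs}
Every set $B\subseteq A_0$ has at most $88q|B|$ arcs.
\end{lemma}
\begin{proof}
Assume not. By considering a random partition, we find a partition $B=B_1\cup B_2$ with at least $22q|B|$ arcs from $B_1$ to $B_2$. These arcs form a bipartite graph $F$. Let $F'$ be given by Lemma~\ref{lem:link}; it has at least $11q$ vertices on each side. Let $H$ be the bipartite graph in which each set $J\subseteq[\ell]$ is adjacent to the elements of $J\cup\{0\}$. Then $F'$ contains a subdivision $K$ of $H$ in which each $J$ is represented by some $a_J\in B_1$, and each $i\in\{0,\ldots,\ell\}$ by some $b_i\in B_2$. No vertex of $K$ is isolated.

Let $ab$ be an edge of $K$ with $a\in B_1$. Take a vertex $x$ witnessing that $(a,b)$ is an arc, and a shortest path from $x$ to $b$. Let $u$ be the last vertex of this path with $f_a(u)<f_b(u)$. By~\eqref{eq:own}, $u\neq b$. Let $Q_{ab}$ be the set of vertices that follow $u$ on this path, and let $P_{ab}$ be the vertex set of a shortest path from $u$ to $a$. By the monotonicity of the differences, for all $z\in B\setminus\{a,b\}$ we have
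\begin{align}
&f_b\geq f_a+1 \quad\text{and}\quad f_z\geq f_a+2 &&\text{on } P_{ab},\label{eq:P}\\
&f_a\geq f_b \quad\text{and}\quad f_z\geq f_b+1 &&\text{on } Q_{ab}.\label{eq:Q}
\end{align}
For $a\in V(K)\cap B_1$ let $X_a=\bigcup_b P_{ab}$, and for $b\in V(K)\cap B_2$ let $X_b=\bigcup_a Q_{ab}$, where the unions are over neighbours in $K$. These sets are connected. Consider the elements $z\in B$ that minimize $f_z(v)$. If $v\in X_a$, then $a$ is the only one. If $v\in X_b$, then $b$ is one of them, and the only one in $B_2$. Hence the sets are pairwise disjoint.

We claim that for $a\in V(K)\cap B_1$ and $z\in V(K)\setminus\{a\}$, the set $X_a$ touches $X_z$ if and only if $az\in E(K)$. If $az$ is an edge, then $P_{az}$ touches $Q_{az}$. Assume that $az$ is not an edge, and that $v\in X_a$ is adjacent to $w\in X_z$. By~\eqref{eq:P} we have $f_z(v)\geq f_a(v)+2$. By~\eqref{eq:P} or~\eqref{eq:Q}, according to the side of $z$, we have $f_a(w)\geq f_z(w)+1$. Therefore
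\[
f_z(v)\leq f_z(w)+1\leq f_a(w)\leq f_a(v)+1,
\]
a contradiction. This proves the claim.

Let $W_J=X_{a_J}$. For $i\in[\ell]$, let $Z_i$ be the union of the sets $X_z$, where $z$ is $b_i$ or an inner vertex of one of the subdivided edges incident with $b_i$. By the claim, these sets form an obstruction, contrary to Lemma~\ref{lem:obs}.
\end{proof}

\begin{lemma}\label{lem:ties}
There is a set $A\subseteq A_0$ with $|A|\geq L^{35}$ such that, for every nonempty $S\subseteq A$ with $|S|\leq s$, the numbers $f_a(x_S)$, $a\in S$, are all equal.
\end{lemma}
\begin{proof}
For each $S\subseteq A_0$ of size at most $s$ for which these numbers are not all equal, select a pair $\{a,b\}\subseteq S$ with $f_a(x_S)\neq f_b(x_S)$. Let $F$ be the graph on $A_0$ formed by the selected pairs. For each edge $e$, let $S_e$ be one of the sets for which $e$ was selected. If $S_e\cap B=e$, then $x_{S_e}$ shows that an orientation of $e$ is an arc of $B$. By Lemmas~\ref{lem:arcs} and~\ref{lem:sample}, $F$ has a stable set $A$ of size at least $L^{35}$, and this set is as required.
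\end{proof}

\subsection{Layers and cells}

Fix $A$ as in Lemma~\ref{lem:ties}. For a vertex $u$, we define its \emph{height} $h(u)$ and its set $T(u)$ of closest elements by
\[
h(u)=\min_{a\in A}f_a(u),\qquad T(u)=\{a\in A : f_a(u)=h(u)\}.
\]
The set $T(u)$ is never empty. By~\eqref{eq:own}, $T(a)=\{a\}$ for $a\in A$. By Lemma~\ref{lem:ties},
\begin{equation}\label{eq:T}
T(x_S)=S\qquad\text{for all nonempty } S\subseteq A \text{ with } |S|\leq s.
\end{equation}
The heights of adjacent vertices differ by at most one. If $v$ is adjacent to $u$ and $h(v)=h(u)-1$, then $T(v)\subseteq T(u)$, because $f_a(u)\leq f_a(v)+1=h(u)$ for $a\in T(v)$. Consequently:
\begin{enumerate}
\item[(D)] If $a\in T(u)$, then along any shortest path from $u$ to $a$ the height decreases by one at each step, and every vertex $v$ of the path satisfies $a\in T(v)\subseteq T(u)$.
\end{enumerate}

Fix a linear order on $A$. For an integer $t$, a set $B\subseteq A$ and $b\in B$, the \emph{cell} $C(t,B,b)$ is the set of vertices $u$ such that $h(u)\leq t$ and $b$ is the first element of $T(u)\cap B$. For fixed $t$ and $B$, the cells are pairwise disjoint.

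\begin{lemma}\label{lem:cells}
Let $t$ be an integer, let $B\subseteq A$, and let $b\in B$.
\begin{enumerate}[(i)]
\item If $h(b)\leq t$, then $C(t,B,b)$ is connected and contains $b$. Otherwise it is empty.
\item If a vertex $w$ with $h(w)>t$ has a neighbour in $C(t,B,b)$, then $b\in T(w)$.
\item If a vertex $u$ satisfies $h(u)\leq t$ and $T(u)\cap B=\{a,b\}$ with $a\neq b$, then $C(t,B,a)$ touches $C(t,B,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (D), a shortest path from a vertex of $C(t,B,b)$ to $b$ stays in this cell. Together with $T(b)=\{b\}$, this gives~(i). In~(ii), the neighbour $v$ has height $t$ and $w$ has height $t+1$, so $b\in T(v)\subseteq T(w)$. In~(iii), assume by symmetry that $a$ precedes $b$. By (D), a shortest path from $u$ to $b$ stays in the union of the two cells. It starts in the first and ends in the second.
\end{proof}

Let $\Gamma(t,B)$ be the graph on $B$ in which $a$ and $b$ are adjacent when $C(t,B,a)$ touches $C(t,B,b)$.

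\subsection{The bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We derive a contradiction from the existence of $A_0$, in four steps.

\medskip\noindent\emph{Step 1: the critical height.}
Partition $A$ into two sets $A_1$ and $A_2$, each of size at least $L^{34}$. Let $t$ be the smallest integer such that $\Gamma(t,B)$ has a $K_M$-minor for some set $B$ contained in $A_1$ or in $A_2$. This is well defined: for small $t$ all cells are empty, and for large $t$ the graph $\Gamma(t,A_1)$ is complete, by~\eqref{eq:T} and Lemma~\ref{lem:cells}(iii). Fix such a set $B$. By symmetry, assume that $B\subseteq A_1$.

Choose one element in each branch set of the $K_M$-minor. We call these $M$ elements \emph{labels}, and denote their set by $R$. For $a\in R$, let $Y_a$ be the union of the cells $C(t,B,b)$ over all $b$ in the branch set of $a$. All these cells are nonempty, so in particular $h(a)\leq t$. The sets $Y_a$ are connected and pairwise disjoint, they pairwise touch, and their vertices have height at most $t$.

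We now use the minimality of $t$. Let $F$ be the graph on $A_2$ whose edges are the pairs $e$ contained in $T(u)$ for some vertex $u$ with $h(u)\leq t-1$ and $|T(u)|\leq s$. Set $S_e=T(u)\cap A_2$ for one such $u$. If $B'\subseteq A_2$ and $S_e\cap B'=e$, then $e$ is an edge of $\Gamma(t-1,B')$ by Lemma~\ref{lem:cells}(iii). This graph has no $K_M$-minor. Since $q=M^2$, it has at most $22q|B'|$ edges by Lemma~\ref{lem:link}. By Lemma~\ref{lem:sample}, there is a set $I\subseteq A_2$ with $|I|\geq L^{16}$ such that
\begin{equation}\label{eq:low}
|T(u)\cap I|\leq 1\qquad\text{whenever } h(u)\leq t-1 \text{ and } |T(u)|\leq s.
\end{equation}

\noindent\emph{Step 2: the graph above height $t$.}
Let $a\in R$, and let $S\subseteq I$ with $|S|\leq p$. For each $b\in S\cup\{a\}$, fix a shortest path $P(a,S,b)$ from $x_{S\cup\{a\}}$ to $b$. By~\eqref{eq:T}, property (D) applies to these paths. Let $U(a,S)$ be the set of their vertices of height greater than $t$. It is empty or connected, and each of its vertices $w$ satisfies $T(w)\subseteq S\cup\{a\}$.

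If $U(a,S)$ is nonempty, then it touches $Y_a$ and no other set $Y_{a'}$. Indeed, $(S\cup\{a\})\cap B=\{a\}$. So the vertex of height $t$ on $P(a,S,a)$ lies in $C(t,B,a)$, and by Lemma~\ref{lem:cells}(ii) the set $U(a,S)$ touches no other cell $C(t,B,b)$.

A \emph{bundle} is a list of $\ell$ such pairs $(a_1,S_1),\ldots,(a_\ell,S_\ell)$, with distinct labels, such that the sets $U(a_i,S_i)$ are nonempty and their union is connected. We call this union the \emph{body} of the bundle, and $\bigcup_i(S_i\cup\{a_i\})$ its \emph{support}. For each vertex $w$ of the body, $T(w)$ is a nonempty subset of the support. Hence bundles with disjoint supports have disjoint bodies.

We claim that there are no $L$ bundles with pairwise disjoint supports. Otherwise, index them by the sets $J\subseteq[\ell]$. Let $W_J$ be the body of bundle $J$, and let $a_{J,1},\ldots,a_{J,\ell}$ be its labels. For $i\in[\ell]$, put
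\[
Z_i=\bigcup_{J\ni i}Y_{a_{J,i}} .
\]
The sets $Z_i$ are pairwise disjoint, and they are connected because the sets $Y_a$ pairwise touch. The set $W_J$ lies above height $t$, and it touches $Y_a$ exactly when $a$ is one of its labels. So it touches $Z_i$ exactly when $i\in J$. This is an obstruction, which proves the claim.

Take a maximal collection of bundles with pairwise disjoint supports, and remove their supports from $R$ and $I$. Let $R'$ and $I'$ be the remaining sets, and let $N=|I'|$. Then
\[
|R'|-1\geq M-L\ell-1\geq L^4/2,\qquad N\geq L^{16}-L\ell p\geq p^3,
\]
and no bundle has its support in $R'\cup I'$. This has two consequences.
\begin{enumerate}[(a)]
\item Every $b\in I'$ has height at most $t$. Otherwise $b$ belongs to $U(a,\{b\})$ for all $a\in R'$, and any $\ell$ of the pairs $(a,\{b\})$ form a bundle.
\item Let $a\in R'$ and $S\subseteq I'$ with $|S|\leq p$. Then there are fewer than $\ell$ labels $a'\in R'\setminus\{a\}$ such that $U(a,S)$ intersects some set $U(a',S')$ with $S'\subseteq I'$. Otherwise $(a,S)$ and $\ell-1$ such pairs $(a',S')$ form a bundle.
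\end{enumerate}

\noindent\emph{Step 3: the layer of height $t$.}
Let $\mathcal F$ be the family of the sets $T(u)\cap I'$ of size at least two, where $u$ ranges over the vertices with $h(u)\leq t$ and $|T(u)|\leq s$. We claim that
\begin{equation}\label{eq:F}
|\mathcal F|\leq (N+1)^c .
\end{equation}
Let $u$ be a vertex that defines a member of $\mathcal F$. Then $u\notin A$, and $h(u)=t$ by~\eqref{eq:low}. For $b\in T(u)\cap I'$, let $v$ be the neighbour of $u$ on a shortest path to $b$. By (D) and~\eqref{eq:low}, we have $h(v)=t-1$ and $T(v)\cap I'=\{b\}$, so $v\in C(t-1,I',b)$. Together with Lemma~\ref{lem:cells}(ii), this shows that $T(u)\cap I'$ is exactly the set of those $b\in I'$ for which $\{u\}$ touches $C(t-1,I',b)$. If $\mathcal F$ shattered $\ell$ elements, then their cells and suitable singletons $\{u\}$ would form an obstruction. Hence $\mathcal F$ has VC-dimension at most $c$, and~\eqref{eq:F} follows from the Sauer--Shelah lemma.

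\medskip\noindent\emph{Step 4: a random obstruction.}
Choose distinct elements $b_1,\ldots,b_\ell$ of $I'$ uniformly at random. For each $J\subseteq[\ell]$, let $S_J$ consist of the elements $b_i$ with $i\in J$, together with a uniformly random subset of size $p-|J|$ of $I'\setminus\{b_1,\ldots,b_\ell\}$. Independently, choose distinct labels $a_J\in R'$ uniformly at random, and put $W_J=U(a_J,S_J)$. By symmetry, $S_J$ is a uniformly random $p$-subset of $I'$. Moreover, given $a_J$ and $S_J$, the tuple $(b_i)_{i\in J}$ is a uniformly random tuple of distinct elements of $S_J$. We consider three bad events.

The first is that some $S_J$ contains a member of $\mathcal F$ of size greater than $2c$. Call $J$ \emph{good} if $S_J$ contains no such member. By~\eqref{eq:F} and $N\geq p^3$, this event has probability at most
\[
L(N+1)^c\Big(\frac pN\Big)^{2c+1}=\frac{Lp}{N}\Big(\frac{(N+1)p^2}{N^2}\Big)^c\leq\frac{L}{p^2}<\frac14 .
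\]

Let $J$ be good. Then $x_{S_J\cup\{a_J\}}$ has height greater than $t$, since otherwise $S_J$ itself would be a member of $\mathcal F$ of size $p>2c$. So $W_J$ is connected. By~(a) and (D), for each $i\in J$ the path $P(a_J,S_J,b_i)$ has a unique vertex $u_{J,i}$ of height $t$, and this vertex has a neighbour in $W_J$. The set $T(u_{J,i})\cap I'$ is contained in $S_J$, so it has size at most $2c$.

The second bad event is that $b_j\in T(u_{J,i})$ for some good $J$ and some distinct $i,j\in J$. The vertex $u_{J,i}$ and the goodness of $J$ are determined by $a_J$, $S_J$ and $b_i$. Given these, $b_j$ is uniform in $S_J\setminus\{b_i\}$. So this event has probability at most
\[
L\ell^2\cdot\frac{2c}{p-1}\leq\frac{L^4}{4(L^5-2)}<\frac14 .
\]

The third bad event is that $W_J$ intersects $W_{J'}$ for some $J\neq J'$. Given $a_J$ and $S_J$, the label $a_{J'}$ is uniform in $R'\setminus\{a_J\}$. By~(b), this event has probability at most
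\[
\frac{L^2\ell}{|R'|-1}\leq\frac1L\leq\frac14 .
\]

Fix an outcome in which no bad event occurs, and put $Z_i=C(t,\{b_1,\ldots,b_\ell\},b_i)$. By~(a), these cells are connected. The sets $W_J$ are connected, pairwise disjoint, and lie above height $t$. If $i\in J$, then $T(u_{J,i})$ contains $b_i$ and no other $b_j$. Hence $u_{J,i}\in Z_i$, and $W_J$ touches $Z_i$. If $i\notin J$, then $b_i\notin S_J\cup\{a_J\}$, so $W_J$ does not touch $Z_i$ by Lemma~\ref{lem:cells}(ii). We have found an obstruction, contrary to Lemma~\ref{lem:obs}.
\end{proof}

The bound on the order now follows from the Sauer--Shelah lemma, as in~\cite{BDFHMP}.

\begin{corollary}\label{cor:order}
Let $G$ be a connected graph on $n$ vertices with $\ivc(G)\leq c$, where $c\geq1$, and let $C=2^{53(c+1)}$. Then $G$ has distance VC-dimension less than $C$. If $G$ has diameter $D$ and a resolving set of size $k$, then $n\leq(kD+1)^C$.
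\end{corollary}
\begin{proof}
A set shattered by balls is distance-shattered, with all $r_a$ equal to $0$. This gives the first statement.

Let $S$ be a resolving set of size $k$. To each vertex $v$, associate the set of pairs $(a,r)\in S\times\{0,\ldots,D-1\}$ such that $d(v,a)\leq r$. These $n$ sets are distinct. Suppose that they shatter a set of pairs $(a,r_a)$. The vertices $a$ are distinct, since concentric balls are nested. They form a distance-shattered set, since $d(v,a)\leq r_a$ means $f_a(v)\leq 0$. So the family has VC-dimension less than $C$, and its ground set has $kD$ elements.
\end{proof}

The next construction shows that the bound of Theorem~\ref{thm:main} and the exponent of Corollary~\ref{cor:order} must both be at least $2^{(1/2-o(1))c}$. It is a variant of a construction of Pohoata and of Davies (see~\cite{ACHS}), in which some vertices are attached to each of many disjoint paths.

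\begin{proposition}\label{prop:tight}
For every $m\geq2$, there is a connected graph $G_m$ with at least $2^{m-1}$ vertices, diameter at most $4m+4$, a resolving set of size $2m$ and a distance-shattered set of size $m-1$, such that $\ivc(G_m)\leq(2+o(1))\log_2m$.
\end{proposition}
\begin{proof}
For each $X\subseteq[m-1]$, take a path $v_{X,-m},\ldots,v_{X,m}$. Add vertices $a_i$ for $i\in\{\pm1,\ldots,\pm m\}$, and join $a_i$ to $v_{X,i}$ for every $X$. For each $i\in X$, also join $a_i$ to $v_{X,i-1}$ and $a_{-i}$ to $v_{X,-i+1}$.

Say that $a_j$ and $v_{X,j}$ have \emph{position} $j$. Along an edge the position changes by at most one, and no vertex $a_j$ has neighbours at both positions $j-1$ and $j+1$. Let $i>0$ and $j<i$. A path of length $i-j$ from $v_{X,j}$ to $a_i$ must increase the position at every step, so it stays on the path of $X$ until its last edge. Hence
\[
d(v_{X,j},a_i)=\begin{cases} i-j&\text{if } i\in X,\\ i-j+1&\text{otherwise.}\end{cases}
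\]
The symmetric formula holds for $a_{-i}$. In particular $d(v_{X,j},a_m)=m-j+1$ for all $j\leq m$, which determines $j$ and gives the bound on the diameter. The set $X$ is then determined by the distances to $a_1,\ldots,a_{m-1}$ if $j\leq0$, and to $a_{-1},\ldots,a_{-m+1}$ if $j\geq0$. So the vertices $a_i$ form a resolving set. The vertices $v_{X,0}$ show that $\{a_1,\ldots,a_{m-1}\}$ is distance-shattered, with $r_{a_i}=i$.

Consider a shattered set $Z$ of size $c$ in an induced minor of $G_m$. At most $2m$ vertices of this induced minor contain some $a_i$. Any other vertex $w$ is a subpath of one of the paths. The vertices $a_i$ that it touches are consecutive in the order of positions, which leaves at most $4m^2$ possibilities. Besides the sets containing these $a_i$, the closed neighbourhood of $w$ contains only $w$ and at most two other vertices. Hence $w$ has one of at most $4m^2(c+1)^3$ traces on $Z$, and $2^c\leq 2m+4m^2(c+1)^3$.
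\end{proof}

\section{Induced-minor-closed classes}\label{sec:closed}

We can now prove the dichotomy.

\begin{theorem}\label{thm:dichotomy}
For a class $\mathcal C$ closed under induced minors, the following are equivalent.
\begin{enumerate}[(1)]
\item There is a constant $C$ such that every connected graph of $\mathcal C$ with diameter $D$ and a resolving set of size $k$ has at most $(kD+1)^C$ vertices.
\item There is a constant $C$ such that every graph of $\mathcal C$ with an identifying code of size $k$ has at most $(k+1)^C$ vertices.
\item The connected graphs of $\mathcal C$ have bounded distance VC-dimension.
\item The graphs of $\mathcal C$ have bounded VC-dimension.
\item Some split graph and some co-bipartite graph do not belong to $\mathcal C$.
\end{enumerate}
If these conditions fail, then for every $k\geq1$ the class $\mathcal C$ contains a graph of diameter~2, metric dimension $k$ and order $2^k+k$.
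\end{theorem}
\begin{proof}
Assume~(5). Every graph is an induced minor of a bipartite graph, obtained by subdividing each edge once. So $\mathcal C$ also omits a bipartite graph. By Theorem~\ref{thm:BLLPT}, (4) and~(2) hold. As $\mathcal C$ is closed under induced minors, $\ivc$ is bounded on $\mathcal C$, and Corollary~\ref{cor:order} gives~(1) and~(3).

Assume that~(5) fails. Take a set $X$ of $k$ vertices and a clique $\{y_S : S\subseteq X\}$, and join $y_S$ to the elements of $S$. Making $X$ a stable set gives a split graph, and making it a clique gives a co-bipartite graph. One of these two graphs is in $\mathcal C$. It has order $2^k+k$. It has diameter~2, since $y_X$ is adjacent to all other vertices and $y_\emptyset$ is not. The set $X$ is resolving, and no smaller set is, by the general bound $n\leq D^k+k$. Moreover $X$ is shattered by closed neighbourhoods. Hence (1), (3) and~(4) fail, and so does~(2) by Theorem~\ref{thm:BLLPT}.
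\end{proof}

Split graphs and co-bipartite graphs are themselves closed under induced minors. So the criterion can be read directly from a list of excluded graphs.

\begin{corollary}
Let $\mathcal H$ be a set of graphs. The connected graphs with no induced minor in $\mathcal H$ have order polynomially bounded in their metric dimension and diameter if and only if $\mathcal H$ contains a split graph and a co-bipartite graph. The same condition characterizes bounded distance VC-dimension.
\end{corollary}

The upper bound also applies to classes that are not closed under contraction, provided that $\ivc$ is bounded. For example, contracting connected sets of segments in a permutation diagram gives an intersection graph of trapezoids between two parallel lines. The trace of a trapezoid on $k$ trapezoids is determined by the positions of its four corners among theirs. There are thus $O(k^4)$ traces, and $\ivc$ is bounded on permutation graphs.

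\section{Hereditary classes}\label{sec:hered}

Line graphs show that the criterion of Theorem~\ref{thm:dichotomy} does not extend to all hereditary classes. One might still expect that, for bounded diameter, every hereditary class is either polynomial or exponential, as in Theorem~\ref{thm:BLLPT}. This is false.

\begin{theorem}\label{thm:hered}
There is a hereditary class $\mathcal C$ with the following properties. Every connected graph of $\mathcal C$ has diameter at most~5, and has order $k^{O(\log k)}$ if it has a resolving set of size $k\geq2$. No bound polynomial in $k$ holds for these graphs.
\end{theorem}
\begin{proof}
For $g\geq5$, a theorem of Erd\H{o}s and Sachs~\cite{ES} gives a $g^2$-regular graph $Q$ of girth at least $g$ with at most $g^{2g}$ vertices. We build a graph $H_g$ from it. For each $\alpha\in V(Q)$, take a clique $V_\alpha=\{(\alpha,X) : X\subseteq N_Q(\alpha)\}$, called a \emph{block}, and a vertex $\lambda_\alpha$ with neighbourhood $V_\alpha$, called its \emph{head}. If $\alpha$ and $\beta$ are distinct and non-adjacent, add all edges between $V_\alpha$ and $V_\beta$. If they are adjacent, add only a perfect matching between $\{(\alpha,X):\beta\in X\}$ and $\{(\beta,X):\alpha\in X\}$. Matched vertices are called \emph{partners}. Let $\mathcal C$ be the class of induced subgraphs of the graphs $H_g$.

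\medskip\noindent\emph{Lower bound.}
The graph $H_g$ is connected. The only head adjacent to $(\alpha,X)$ is $\lambda_\alpha$. For $\beta\in N_Q(\alpha)$, the distance from $(\alpha,X)$ to $\lambda_\beta$ is $2$ exactly when $\beta\in X$. So the heads form a resolving set of size at most $g^{2g}$, while $H_g$ has at least $2^{g^2}$ vertices. This excludes any polynomial bound.

\medskip\noindent\emph{Upper bound.}
Let $H$ be a connected induced subgraph of $H_g$ with at least two vertices, and let $S$ be a resolving set of $H$ of size $k\geq2$. From now on, blocks, partners and distances are taken in $H$. Since $Q$ has no triangle, the blocks contain no three pairwise non-adjacent vertices. A head can only be an end of an induced path. So induced paths have at most six vertices, and $H$ has diameter at most~5.

Let $P$ be the set of those $\alpha$ whose block is nonempty, and let $z=|P|$. We first show that $z=O(k^2)$. Call $\alpha$ \emph{marked} if $S$ meets $V_\alpha\cup\{\lambda_\alpha\}$. There are at most $k$ marked elements. Since $Q$ has no $4$-cycle, at most $\binom k2$ elements have two or more marked neighbours. For each remaining $\alpha\in P$, choose $v_\alpha\in V_\alpha$. If $\beta$ is marked and not adjacent to $\alpha$, then $v_\alpha$ is at distance $1$ from all of $V_\beta$, and at distance $2$ from $\lambda_\beta$ if it is present. Hence at most one remaining $\alpha$ has no marked neighbour.

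Suppose that $\beta$ is the only marked neighbour of $\alpha$. The distances from $v_\alpha$ to $S$ are determined by $\beta$, by the distance $\delta\leq5$ from $v_\alpha$ to the clique $V_\beta$, and by $K\cap S$, where $K$ is the set of vertices of $V_\beta$ at distance $\delta$ from $v_\alpha$. If $\delta=1$, then $K$ is a single vertex. Let $\delta\geq2$. If some shortest path enters $V_\beta$ from a block that is not adjacent to $\beta$ in $Q$, then $K=V_\beta$. Otherwise $K$ is the set of all vertices of $V_\beta$ that have a partner, because all these partners are adjacent to $v_\alpha$. So each $\beta$ accounts for at most $k+9$ distance vectors, and $z=O(k^2)$.

If $Q[P]$ has a subgraph of minimum degree at least~3, then the girth condition gives $z\geq2^{\lfloor(g-1)/2\rfloor}$. Thus $g=O(\log k)$, and $|V(H)|\leq z(2^{g^2}+1)=k^{O(\log k)}$.

Otherwise, $Q[P]$ has an orientation with all out-degrees at most~2. If the blocks contain $n'$ vertices in total, then there are at most $2n'$ pairs of partners. So at least $n'/2$ of these vertices have at most $8$ partners.

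In each block, at most $k$ vertices belong to $S$ or have a partner in $S$. Let $u$ and $v$ be two other vertices of this block. We claim that they do not have their partners in the same set of blocks. Suppose that they do, and let $u,u_1,u_2,\ldots$ be a shortest path from $u$ to some $w\in S$. If $u_1$ is not a partner of $u$, then $u_1\in N[v]$. Otherwise $u_1\neq w$, so $u_2$ exists. It is not a partner of $u_1$, since it would then be adjacent to $u$, as $Q$ has no triangle. Hence $u_2\in N[v_1]$, where $v_1$ is the partner of $v$ in the block of $u_1$. In both cases $d(v,w)\leq d(u,w)$. By symmetry $S$ does not distinguish $u$ from $v$, which proves the claim.

So each block contains at most $k+(z+1)^8$ vertices with at most $8$ partners. Therefore $|V(H)|\leq n'+z\leq 2z(k+(z+1)^8)+z$, which is polynomial in $k$.
\end{proof}

\section{Conclusion}\label{sec:conclu}

Theorem~\ref{thm:dichotomy} decides whether an induced-minor-closed class admits a polynomial bound, but it does not determine the best exponents. Two questions remain in this direction. First, Proposition~\ref{prop:tight} concerns bounds with no leading constant. Does $\ivc(G)\leq c$ imply $n\leq f(c)(kD)^{O(c)}$ for some function $f$? Second, suppose that in an induced-minor-closed class, closed neighbourhoods have $O(k)$ traces on every set of $k$ vertices. Is the order then at most $k\cdot(D+1)^{O(1)}$, where $k$ is the metric dimension? This would extend the theorem of Joret and Rambaud~\cite{JR} to dense classes.

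Graphs of bounded rank-width and pseudo-disk graphs have bounded distance VC-dimension, but they are not covered by Theorem~\ref{thm:main}. It remains open to characterize the hereditary classes of bounded distance VC-dimension.

\begin{thebibliography}{99}

\bibitem{ACHS} B.~Alecu, M.~Chudnovsky, S.~Hajebi and S.~Spirkl. Induced subgraphs and tree decompositions XII. Grid theorem for pinched graphs. \emph{Innov. Graph Theory} 2:1--23, 2025.

\bibitem{BBFQR} L.~Beaudou, J.~Bok, F.~Foucaud, D.~A. Quiroz and J.-F. Raymond. Profile and neighbourhood complexity of graphs excluding a minor and tree-structured graphs. arXiv:2501.08895.

\bibitem{BDFHMP} L.~Beaudou, P.~Dankelmann, F.~Foucaud, M.~A. Henning, A.~Mary and A.~Parreau. Bounding the order of a graph using its diameter and metric dimension: a study through tree decompositions and VC dimension. \emph{SIAM J. Discrete Math.} 32:902--918, 2018.

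\bibitem{BLLPT} N.~Bousquet, A.~Lagoutte, Z.~Li, A.~Parreau and S.~Thomass\'e. Identifying codes in hereditary classes of graphs and VC-dimension. \emph{SIAM J. Discrete Math.} 29:2047--2064, 2015.

\bibitem{BT} N.~Bousquet and S.~Thomass\'e. VC-dimension and Erd\H{o}s--P\'osa property. \emph{Discrete Math.} 338:2302--2317, 2015.

\bibitem{CGL} H.-C. Chang, J.~Gao and H.~Le. Computing diameter $+1$ in truly subquadratic time for unit-disk graphs. arXiv:2401.12881.

\bibitem{CEJO} G.~Chartrand, L.~Eroh, M.~A. Johnson and O.~R. Oellermann. Resolvability in graphs and the metric dimension of a graph. \emph{Discrete Appl. Math.} 105:99--113, 2000.

\bibitem{CEV} V.~Chepoi, B.~Estellon and Y.~Vax\`es. Covering planar graphs with a fixed number of balls. \emph{Discrete Comput. Geom.} 37:237--244, 2007.

\bibitem{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4:387--421, 1989.

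\bibitem{ES} P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12:251--257, 1963.

\bibitem{FMNPV} F.~Foucaud, G.~B. Mertzios, R.~Naserasr, A.~Parreau and P.~Valicov. Identification, location-domination and metric dimension on interval and permutation graphs. I. Bounds. \emph{Theoret. Comput. Sci.} 668:43--58, 2017.

\bibitem{HM} F.~Harary and R.~A. Melter. On the metric dimension of a graph. \emph{Ars Combin.} 2:191--195, 1976.

\bibitem{JR} G.~Joret and C.~Rambaud. Neighborhood complexity of planar graphs. \emph{Combinatorica} 44:1115--1148, 2024.

\bibitem{KZ} A.~Karczmarz and D.~W. Zheng. Subquadratic algorithms in minor-free digraphs: (weighted) distance oracles, decremental reachability, and more. arXiv:2410.12003.

\bibitem{LW} H.~Le and C.~Wulff-Nilsen. VC set systems in minor-free (di)graphs and applications. arXiv:2304.01790.

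\bibitem{Ma} W.~Mader. Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte. \emph{Abh. Math. Sem. Univ. Hamburg} 37:86--97, 1972.

\bibitem{Sa} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A} 13:145--147, 1972.

\bibitem{Sh} S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.} 41:247--261, 1972.

\bibitem{Sl} P.~J. Slater. Leaves of trees. \emph{Congr. Numer.} 14:549--559, 1975.

\bibitem{TW} R.~Thomas and P.~Wollan. An improved linear edge bound for graph linkages. \emph{European J. Combin.} 26:309--324, 2005.

\end{thebibliography}

\end{document}
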